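\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hf}{\tfrac12}

\title{The forcing order on the Hironaka--Kin braids\\ via a circle map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A periodic orbit of a disk homeomorphism can force other periodic orbits to exist.
Kin established such relations among the braids $\beta_{m,n}$ and $\sigma_{m,n}$, using train tracks and a theorem of de Carvalho and Hall.
We prove her theorem by one elementary argument.
Each of these braids is traced by points following one another along a curve with one double point.
We find the forced braids by the intermediate value theorem for an explicit circle map, and the fixed point index shows that they cannot be removed.
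\end{abstract}

\section{Introduction}

Consider an orientation preserving homeomorphism $f$ of the closed disk $D$ with an interior orbit of period $N$.
The isotopy class of $f$ relative to this orbit, taken up to conjugacy, is the {\it braid type} of the orbit.
It is represented by a braid $b\in B_N$, unique up to conjugacy and full twists, and we say that $f$ {\it exhibits} $[b]$.
We write $[b]\succeq[b']$ when every $f$ exhibiting $[b]$ exhibits $[b']$ too.
This is Boyland's {\it forcing order} \cite{Boy2}.

Hironaka and Kin \cite{HK} studied the following braids on $m+n+1$ strands for their small dilatations:
\begin{align*}
\beta_{m,n}&=(\sigma_1\cdots\sigma_m)(\sigma_{m+1}^{-1}\cdots\sigma_{m+n}^{-1}),\\
\sigma_{m,n}&=\beta_{m,n}\,\sigma_{m+n}\cdots\sigma_1\sigma_1\cdots\sigma_{m+n}
=(\sigma_1\cdots\sigma_m)(\sigma_m\cdots\sigma_1\sigma_1\cdots\sigma_{m+n}).
\end{align*}
Our purpose is to give a simpler proof of the main theorem of \cite{Kin}.

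\begin{thm}[Kin]\label{thm_main}
Let $m,n\ge1$. Then
\begin{description}
\item{(1)} $[\beta_{m,n}]$ forces both $[\beta_{m+1,n}]$ and $[\beta_{m,n+1}]$;
\item{(2)} $[\beta_{m,n}]$ forces $[\sigma_{m,\ell}]$ whenever $\ell\ge m+2$;
\item{(3)} $[\sigma_{m,n}]$ forces $[\sigma_{m,\ell}]$ whenever $n\ge\ell\ge m+2$.
\end{description}
\end{thm}

In \cite{Kin}, parts (1) and (2) rest on Nielsen--Thurston theory, the Bestvina--Handel construction \cite{BH} and the graph maps found in \cite{HK}.
The forced orbits are then recognized by comparing pictures of embedded trees.
Part (3) is quoted from the work of de Carvalho and Hall on horseshoe braid types; see \cite{dCH1,dCH2}.
We use none of these results, and we do not need to know that any braid is pseudo--Anosov.
Apart from basic plane topology, our only tool is the fixed point index.

We let points circulate in an annulus so that a lap begun at time $t$ ends at an explicit time $g(t)$.
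All the braids in the theorem appear as orbits with two laps, and their words can be read off directly.
The key point is that the index of such an orbit is determined by its homology class (Lemma~\ref{lem_index}).
These orbits therefore cannot cancel when the model is deformed into a given homeomorphism.

The general ideas behind this are known.
Lemma~\ref{lem_persist} is a form of the unremovability principle of Asimov--Franks \cite{AF} and Hall \cite{Hal}; we include its short proof because our model is not invertible.
Sorting periodic orbits by linking numbers goes back to Matsuoka \cite{Mat}, and Jiang and Zheng \cite{JZ} characterize forcing in general by a trace formula from Nielsen theory.
Collapsing a contracting direction without changing the closed orbits is the method of Birman and Williams \cite{BW}.
Boyland \cite{Boy1} proved a forcing theorem for twist maps in the same spirit as (3), and braids of points moving along one curve are studied in \cite{KKS}.
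What we add is the model and the computation of its indices.

\section{Preliminaries}

Section~\ref{sub_curve} describes both families by curves with one double point.
Section~\ref{sub_persist} gives a criterion for an orbit to be forced.
Section~\ref{sub_model} constructs the model to which we apply it.

\subsection{Braids on a curve with one double point}\label{sub_curve}

We read braid words from left to right, and $\sigma_i$ is a counterclockwise half twist.
Other conventions give the same theorem, since forcing is preserved by taking mirror images and by taking inverses.
A {\it closed braid} $X\subset\C\times\R/\Z$ is given by a set $X_t\subset\C$ of constant finite size that depends continuously on $t\in\R/\Z$.
Isotopies of closed braids are taken through closed braids.

\begin{lem}\label{lem_curve}
Let $N=m+n+1$, and let $\gamma:\R/N\Z\to\C$ be a closed curve which is injective except that $\gamma(0)=\gamma(a)$ for some $a\in(m,m+1)$.
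Put $C_1=\gamma([0,a])$ and $C_2=\gamma([a,N])$, and suppose that $C_1$ runs counterclockwise.
Then the $N$ points $\gamma(t+j)$, $j\in\Z/N\Z$, trace the closure of
\begin{itemize}
\item $\beta_{m,n}$, if $C_1$ and $C_2$ lie outside each other and $C_2$ runs clockwise;
\item $\sigma_{m,n}$, if $C_2$ surrounds $C_1$ and runs counterclockwise.
\end{itemize}
\end{lem}

\noindent Proof.
The points never collide, as $a\notin\Z$.
For $0\le t\le 1$ the double point $O$ is occupied only at the times $0$, $a-m$ and $1$.
At each of these times there are $m$ further points on $C_1$ and $n$ further points on $C_2$.
So, up to sliding points within the arcs $C_i\setminus\{O\}$, the braid is $\rho_1\rho_2$, where $\rho_i$ advances each point on $C_i$ (including $O$) to the next one.

By the Schoenflies theorem we may put the curve in the following position.
The points are $1,\dots,N$, and $O=m+1$.
The loop $C_1$ follows the real axis from $O$ to $1$ and returns below the axis, so $\rho_1=\sigma_1\cdots\sigma_m$.
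The loop $C_2$ goes along an arc from $O$ to $N$ and returns along the axis.
In the first case this arc lies above the axis, so $\rho_2=\sigma_{m+1}^{-1}\cdots\sigma_{m+n}^{-1}$.
In the second case it goes left above $C_1$, and then right below $C_1$ and all the points, so $\rho_2=\sigma_m\cdots\sigma_1\sigma_1\cdots\sigma_{m+n}$.
$\Box$

\subsection{Persistence of closed trajectories}\label{sub_persist}

Collapse $\partial D$ to a point, so that $f$ acts on the sphere $S=\C\cup\{\infty\}$.
A {\it motion} is a continuous family of maps $G_t:S\to S$, $t\ge0$, fixing $\infty$, such that $G_0=\mathrm{id}$, $G_{t+1}=G_t\circ G_1$, and
$$G_t(z)=G_t(z')\quad\Longrightarrow\quad G_u(z)=G_u(z')\ \text{ for all }u\ge t.$$
The {\it loop} of a fixed point $z$ of $G_N$ is $t\mapsto(G_t(z),t)\in S\times\R/\Z$, $0\le t\le N$.
Distinct periodic points of $G_1$ never collide, for they would then agree at a common multiple of their periods.
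Hence the periodic orbits in $\C$ trace disjoint closed braids, which we call {\it closed trajectories}.
We denote a stationary point and the circle it traces by the same letter.

We say that $f$ {\it realizes} a closed braid $X$ if $X$ consists of closed trajectories of a motion $F$ by homeomorphisms, where $F_1$ is conjugate to $f$ by an orientation preserving homeomorphism fixing $\infty$.
By isotopy extension this depends only on the isotopy class of $X$.
By the usual correspondence between braids and mapping classes \cite[Chapter 4]{Bir}, $f$ exhibits a braid type $[b]$ if and only if it realizes the closure of $b$.
(Full twists are absorbed by composing $F_t$ with rotations.)

We use these standard properties of the fixed point index; see \cite{Dol} and \cite[Chapter I]{Jia}.
\begin{description}
\item{(I1)} An isolated fixed point of a map $h$ of $\R^k$ has as index the local degree of $\mathrm{id}-h$.
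For $k=1$ this is the sign of $1-h'$ when $h'\ne1$.
\item{(I2)} Let $\alpha,\omega$ be continuous maps between open sets of manifolds, possibly of different dimensions, and let $\omega(\alpha(z))=z$.
If $\alpha(z)$ is an isolated fixed point of $\alpha\circ\omega$, then $z$ is an isolated fixed point of $\omega\circ\alpha$ with the same index.
\item{(I3)} Let $h_s:S\to S$ be a homotopy, and let $Z$ be open and closed in $\{(z,s): h_s(z)=z\}$.
Then the index of $h_s$ on the slice $Z_s$ is independent of $s$.
For a finite slice it is the sum of the indices of its points.
\end{description}

\begin{lem}\label{lem_persist}
Let $X$ be a finite union of closed trajectories of a motion $G$, and put $M=(\C\times\R/\Z)\setminus X$.
Let $Q\subset M$ be a closed trajectory with period $N$ and class $c\in H_1(M;\Z)$. Suppose that
\begin{description}
\item{(a)} $c$ is not divisible by any integer greater than $1$;
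\item{(b)} some neighborhood of $X\cup\infty$ contains no loop of $M$ of class $c$;
\item{(c)} the fixed points of $G_N$ whose loops lie in $M$ and have class $c$ are isolated, and all have the same nonzero index.
\end{description}
Then every $f$ that realizes $X$ realizes $X\cup Q$.
\end{lem}

\noindent Proof.
Let $F$ be a motion by which $f$ realizes $X$. The formula
$$H^s_t=F_t\circ F_{st}^{-1}\circ G_{st}\qquad(0\le s,t\le1)$$
determines a path of motions from $H^0=F$ to $H^1=G$.
Since $F_t=G_t$ on $X_0$, the braid $X$ consists of closed trajectories of every $H^s$.

Let $Y=\{(z,s):H^s_N(z)=z\}$.
The loop of $(z,s)\in Y$ varies continuously, and lies either in $M$ or in $X\cup\infty$.
So the pairs whose loops lie in $M$ and have class $c$ form an open subset of $Y$, which is closed by (b).
By (a) these pairs have least period $N$.
Their loops are therefore closed $N$--braids, whose isotopy class in $M$ is locally constant.
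Thus the set $Z$ of those pairs whose braid is isotopic to $Q$ in $M$ is open and closed in $Y$.
The slice $Z_1$ is nonempty, so by (c) it is finite with nonzero index.
By (I3), $Z_0$ is nonempty.
$\Box$

\subsection{The model and its circle map}\label{sub_model}

Fix $m,n\ge1$. We treat two cases together: {\it case $\beta$}, and {\it case $\sigma$}, in which we assume $n\ge m+2$.
Let $K:\R\to[-1,1]$ have period $1$, with
$$K(t)=1-4|t|\qquad(|t|\le\hf).$$
Define a continuous function $T:\R\to(1,+\infty]$ as follows.
Put $T(y)=m+\hf$ for $y\ge1$ and $T(y)=n+\hf$ for $y\le-1$.
In case $\sigma$ let $T$ be affine on $[-1,1]$. In case $\beta$ let $T(0)=+\infty$ and
$$T(y)=m-\hf+\frac1y\quad(0<y\le1),\qquad T(y)=n-\hf-\frac1y\quad(-1\le y<0).$$
Put $\varphi(x)=\max(0,-\sin2\pi x)$.
The map $w\mapsto\int_0^1dx/(1-w\varphi(x))$ is a homeomorphism from $[0,1]$ to $[1,+\infty]$.
Let $w(y)\in(0,1]$ be the preimage of $T(y)$.

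Regard $S$ as the annulus $A=\C/\Z$, with coordinate $z=x+iy$, together with its ends $p$ (where $y=+\infty$) and $q$ (where $y=-\infty$).
Let $p$ and $q$ stay fixed, and let the other points move by two rules.
\begin{itemize}
\item On $0\le x\le\hf$ we have $\dot x=1$, so that $t-x$ is constant.
The height $y$ moves toward $K(t-x)$ at speed $6$, and stops on reaching it.
\item On $\hf\le x\le1$ we have $\dot x=1-w(y)\varphi(x)$ and $\dot y=0$.
\end{itemize}
These rules have period $1$ in $t$.
They determine the future of each point uniquely and continuously, since the lines $x=0$ and $x=\hf$ are crossed with $\dot x=1$ and the speed is bounded.
So they define a motion $G$.
In case $\beta$ the speed $\dot x$ vanishes only at $(x,y)=(\frac34,0)$, and we take this point as $\infty$.
In case $\sigma$ it never vanishes, and we take $\infty=q$.
We identify $S\setminus\{\infty\}$ with the plane, preserving orientation.

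A {\it lap} is a passage from $x=0$ to $x=1$.
A lap that starts at time $t$ with $|y|\le2$ runs its second half at height $K(t)$, its {\it level}, and ends at time
$$g(t)=t+T(K(t)).$$
Thus $g$ lifts a circle map, with two poles in case $\beta$.
Call a lap {\it low} if it passes below $\infty$, that is, if we are in case $\beta$ and its level is negative.

No point leaves the band $|y|\le1$, and each lap that starts outside the band ends closer to it.
Hence all closed trajectories in $A\setminus\{\infty\}$ lie in the band.
Through the starting times of their laps, they correspond to the orbits of $g$ that are periodic modulo $1$.

\begin{lem}\label{lem_two}
Let a closed trajectory of period $k+\ell+1$ consist of two laps with levels $y_0>y_1$.
Suppose that the first lap is not low and that $k<T(y_0)<k+1$.
Then the trajectory is the closure of $\beta_{k,\ell}$ if the second lap is low, and of $\sigma_{k,\ell}$ otherwise.
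\end{lem}

\noindent Proof.
One lap rises from $y_1$ to $y_0$ and the other falls from $y_0$ to $y_1$, so their paths in $A$ cross exactly once.
The crossing cuts the curve into an upper loop, traversed in time $T(y_0)$, and a lower loop.
Both have $p$ on their left and $q$ on their right.
The point $\infty$ lies between the loops if the second lap is low, and below both otherwise.
These are the two cases of Lemma~\ref{lem_curve}.
$\Box$
\medskip

Put $N_P=m+n+1$. Since $g(0)=m+\hf$ and $g(m+\hf)=N_P$, there is a closed trajectory $P$ of period $N_P$ with two laps, of levels $1$ and $-1$.
By Lemma~\ref{lem_two} it is the closure of $\beta_{m,n}$ in case $\beta$ and of $\sigma_{m,n}$ in case $\sigma$.
One of its points starts a lap of level $1$ at each time in $\Z$, and one starts a lap of level $-1$ at each time in $\hf+\Z$.
No other closed trajectory starts a lap at a time in $\hf\Z$, since it would merge with $P$.

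\section{Proof of the theorem}

Let $X=P\cup p\cup q$ in case $\beta$, and $X=P\cup p$ in case $\sigma$.
We first show that the ends of the annulus are forced.

\begin{lem}\label{lem_ends}
Every $f$ that realizes $P$ realizes $X$.
\end{lem}

\noindent Proof.
We apply Lemma~\ref{lem_persist} with $N=1$ to add $p$, and in case $\beta$ once more to add $q$.
Condition (a) is automatic.
On $A\setminus\{\infty\}$ the map $G_1$ increases $x$ by an amount strictly between $0$ and $1$.
So it has no fixed point there, and it moves every point near $p$ or $q$ off its ray $x=\mathrm{const}$.
By (I1), $p$ and $q$ have index $1$, which gives (c).

For (b), consider loops of degree $1$ in $t$. None lies near $P$, since $N_P\ge3$.
Near $\infty$ their linking number with $P$ is a multiple of $N_P$.
At or near $p$ or $q\ne\infty$ it is the winding number of the curve of $P$ about that point.
This is $1$ for $p$ and $-1$ for $q$ in case $\beta$, and $2$ for $p$ in case $\sigma$.
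These values are distinct and are not multiples of $N_P$, so (b) holds.
$\Box$
\medskip

From now on $M$ is the complement of $X\cup\infty$ in $S\times\R/\Z$.
We attach to a loop in $M$ four integers that depend additively on its homology class:
\begin{itemize}
\item its degree $N$ in $t$ and its degree $r$ in $x$;
\item its signed number $d$ of crossings of $\{x=\frac34,\ y<0\}$ in case $\beta$, with $d=0$ in case $\sigma$;
\item the winding number $L$ along it of the nowhere vanishing function
$$\Lambda(z,t)=\prod_{v\in P_t}\bigl(1-e^{2\pi i(z-v)}\bigr),\qquad z,v\in A.$$
\end{itemize}
For a closed trajectory, $r$ counts the laps and $d$ counts the low laps.

\begin{lem}\label{lem_index}
Let $z$ be a fixed point of $G_N$ whose loop lies in $M$ and has $r=2$.
Let $\varepsilon$ be the number of its two laps that start at a time in $(0,\hf)+\Z$. Then
$$L=2m+\varepsilon-N,$$
and $z$ is isolated with index $-(-1)^{\varepsilon+d}=-(-1)^{L+N+d}$.
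\end{lem}

\noindent Proof.
Let successive laps of $z$ start at $t_0$, $t_1$ and $t_2=t_0+N$. None of these times is in $\hf\Z$.

A factor of $\Lambda$ is a negative real number exactly when the moving point is directly below $v$.
It crosses the negative axis counterclockwise when the moving point overtakes $v$, and clockwise when it is overtaken.
So $L$ is the net number of times that the point overtakes a point of $P$ lying above it.
There is no overtaking on $0\le x\le\hf$.
On the other half of $A$ the point has height in $(-1,1)$, so exactly the laps of $P$ of level $1$ count.
These last from $j$ to $j+m+\hf$, for $j\in\Z$.
Our lap from $t_i$ to $t_{i+1}$ starts behind those with $j<t_i$ and finishes behind those with $j<t_{i+1}-m-\hf$. Therefore
$$L=\sum_{i=0,1}\bigl(\lfloor t_i\rfloor-\lfloor t_{i+1}-m-\hf\rfloor\bigr)
=2m-N+\sum_{i=0,1}\bigl(\lfloor t_i\rfloor-\lfloor t_i-\hf\rfloor\bigr)=2m-N+\varepsilon.$$

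By (I2) we may compute the index at any point of the orbit of $z$, so we assume $0<t_0<1$.
For $z'$ near $z$, let $\alpha(z')$ be the time near $t_0$ at which $z'$ starts a lap.
It does so with $|y|<2$, so its position from time $\alpha(z')+\hf$ on depends only on $\alpha(z')$.
Hence $G_N=\omega\circ\alpha$ near $z$, where $\omega(t)$ is the position at time $N$ of a point that starts a lap at time $t$ with $y=0$.
Near $t_0$ we have $\alpha(\omega(t))=g(g(t))-N$, whose derivative at $t_0$ is $g'(t_0)g'(t_1)$.

Now $g'=1+(T'\circ K)K'$, with $|T'|\ge1$ and $|K'|=4$.
So $|g'(t_i)|\ge3$, and $g'(t_i)$ has the sign of $T'(K(t_i))K'(t_i)$.
Here $K'$ is negative exactly on $(0,\hf)+\Z$, and $T'$ is positive exactly for low laps.
Thus $g'(t_0)g'(t_1)$ has sign $(-1)^{\varepsilon+d}$ and absolute value at least $9$.
The claim follows from (I1) and (I2).
$\Box$
\medskip

\noindent Proof of Theorem~\ref{thm_main}.
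Use case $\beta$ for (1) and (2), and case $\sigma$ for (3).
In (1) let $(k,\ell)$ be $(m+1,n)$ or $(m,n+1)$.
In (2) and (3) let $k=m$; in (3) we may assume $\ell<n$.
Put
$$N=k+\ell+1,\qquad I=[0,\hf],\qquad J=[k+\hf,k+1].$$

We first find the orbit.
The map $g$ is continuous and strictly monotone on the following intervals $I_0\subset I$ and $J_0\subset J$.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|cc}
 & I_0 & g(I_0) & J_0 & g(J_0)\\ \hline
(1) & [0,\frac14) & [m+\hf,+\infty) & [k+\hf,k+\frac34) & [k+n+1,+\infty)\\
(2) & [0,\frac14) & [m+\hf,+\infty) & (m+\frac34,m+1] & [2m+\frac32,+\infty)\\
(3) & I & [m+\hf,n+1] & J & [2m+\frac32,m+n+1]
\end{array}$$
In each row $g(I_0)\supset J$ and $g(J_0)\supset I+N$.
Composing the inverse branches gives a continuous map $I+N\to I$.
So the intermediate value theorem provides $t_0\in I_0$ with
$$t_1=g(t_0)\in J_0,\qquad g(t_1)=t_0+N.$$
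Let $Q$ be the loop formed by these two laps.
The first lap is not low, and the second is low exactly in (1).
Observe that
\begin{equation}\label{eq_notP}
\text{$Q$ and $P$ have different values of $(N,d)$.}\tag{$*$}
\end{equation}
Indeed $N\ne N_P$ in (1) and (3), while in (2) we have $d=0$ for $Q$ and $d=1$ for $P$.
So $Q\ne P$, and $t_0$ and $t_1$ are interior to $I$ and $J$.
It follows that $\varepsilon=1$, and that the levels $y_i=K(t_i)$ satisfy
$$k<T(y_0)<k+1,\qquad \ell<T(y_1)<\ell+1.$$
In (1) we have $y_0>0>y_1$.
In (2) and (3) we have $T(y_0)<T(y_1)$, and both levels lie in an interval on which $T$ decreases, so again $y_0>y_1$.
Thus $Q$ has least period $N$.
By Lemma~\ref{lem_two} it is the closure of $\beta_{k,\ell}$ in (1), and of $\sigma_{m,\ell}$ in (2) and (3).

We now check the conditions of Lemma~\ref{lem_persist} for $X$ and $Q$.
Condition (c) holds by Lemma~\ref{lem_index}.
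Condition (a) holds because $r=2$ while $L+N=2m+1$ is odd.
For (b), recall that $Q$ has $d=1$ in (1), and has $d=0$ and $L=m-\ell<0$ in (2) and (3).
Consider a loop with the same $N$ and $r=2$ that lies near a component of $X\cup\infty$.
\begin{itemize}
\item Near $P$ it has the same $(N,d)$ as $P$, which is excluded by \eqref{eq_notP}.
\item Near $p$ it has $d=0$, and also $L=0$, because $\Lambda\to1$ at $p$.
\item In case $\beta$, it has $d=2$ if it lies near $q$. It cannot lie near $\infty$, where $r=0$.
\item In case $\sigma$, near $q=\infty$ the function $\Lambda$ is asymptotic to $\pm\prod_v e^{2\pi i(z-v)}$.
The $x$--coordinates of the points of $P$ advance by a total of $2$ in unit time, so $L=2N_P-2N=2(n-\ell)>0$.
\end{itemize}
None of these loops is homologous to $Q$, and (b) follows.

Finally, let $f$ exhibit the braid type of $P$.
It realizes $X$ by Lemma~\ref{lem_ends}, and then $X\cup Q$ by Lemma~\ref{lem_persist}.
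Hence it exhibits the braid type of $Q$.
$\Box$

\end{document}
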